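\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,cite}
\usepackage{titlesec}
\titleformat{\subsection}[runin]
{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Eulerian Orientations and Almost Closed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex $d$-regular pseudograph with $d$ even, and let
$\varepsilon(G)$ be its number of Eulerian orientations. Srimani, Verstra\"ete
and Yang recently strengthened the lower bound of Lieb, Wu and Schrijver to
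\[
 \varepsilon(G)\ge \Bigl(1+\frac1{d-1}\Bigr)^{\sum_C (d-1)^{1-|C|}}
   \cdot 2^{-dn/2}\binom{d}{d/2}^{n},
\]
where $C$ ranges over the cycles of $G$. We give a short proof without
induction. Pair the half-edges at every vertex at random, and count the cycles
that the pairing follows everywhere except possibly at their largest vertex.
The exponent above is the mean of this count, and the bound comes from one
application of Jensen's inequality. The argument extends to arbitrary even
degrees. We also shorten the proof of the same authors' upper bound for
multigraphs with degrees two and four.
\end{abstract}

\section{Introduction}

A {\em pseudograph} is a finite graph in which loops and parallel edges are
allowed, and a {\em multigraph} is one with no loops. Every edge, including a
loop, consists of two distinct {\em half-edges}, and the degree $d(v)$ is the
number of half-edges at $v$. To orient an edge is to declare one of its halves
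outgoing and the other incoming, so a loop has two orientations. An orientation
of all the edges is {\em Eulerian} if exactly half of the half-edges at each
vertex are outgoing. We write $\varepsilon(G)$ for the number of Eulerian
orientations of $G$. A {\em cycle} is a connected $2$-regular subgraph, and
$|C|$ is the length of the cycle $C$. In particular, a loop is a cycle of length
one and two parallel edges form a cycle of length two.

The study of $\varepsilon(G)$ goes back to Pauling's estimate of the entropy of
ice~\cite{Pau35} and Lieb's solution of the square lattice~\cite{Lie67}. Exact
evaluation is $\#\mathrm P$-complete in general -- see Mihail and
Winkler~\cite{MW96} -- so one looks for bounds in terms of simpler parameters.
The purpose of this paper is to give a simpler proof of the main theorem of
Srimani, Verstra\"ete and Yang~\cite{SVY26}, which is a lower bound in terms of
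cycles. A separate argument simplifies their upper bound for degrees two and
four.

\subsection{Lower bounds.}
For even $d$, put
\[
 S_d(n):=2^{-dn/2}\binom{d}{d/2}^{n}.
\]
This is Pauling's estimate for an $n$-vertex $d$-regular pseudograph $G$. The
inequality $\varepsilon(G)\ge S_d(n)$ is due to Lieb and Wu~\cite{LW72} and to
Schrijver~\cite{Sch83}. Borb\'enyi and Csikv\'ari~\cite{BC20} reproved it by
writing $\varepsilon(G)$ as a sum of nonnegative terms indexed by the even
subgraphs of $G$. The following theorem~\cite[Theorem~1.1]{SVY26} adds a factor
for every cycle. Here $\ell_i(G)$ is the number of cycles of length $i$ in $G$.

\begin{theorem}[Srimani, Verstra\"ete and Yang]\label{thm:main}
If $d\ge2$ is even and $G$ is a $d$-regular pseudograph on $n\ge1$ vertices,
then
\begin{equation}\label{eq:main}
 \varepsilon(G)\ge\prod_{i=1}^n
   \Bigl(1+\frac1{d-1}\Bigr)^{\ell_i(G)/(d-1)^{i-1}}\cdot S_d(n).
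\end{equation}
\end{theorem}

With $\ell(G)=\sum_C(d-1)^{-|C|}$ and $\lambda_d=(d-1)\log(1+1/(d-1))$, the
product in \eqref{eq:main} is $\exp(\lambda_d\,\ell(G))$. The only earlier proof
we know is the induction in~\cite[Section~2.2]{SVY26}. It splits off a vertex in
every possible way, follows the cycles into each of the smaller pseudographs,
and offsets the loops that are lost against a ratio of binomial coefficients.

Our proof stays in $G$. It starts from the classical identity
$\varepsilon(G)=\EE(2^X)\cdot S_d(n)$, where $X$ is the number of closed trails
in a random pairing of the half-edges. Jensen's inequality is applied directly
to $X$ in~\cite[Theorem~2.1]{SVY26}, but this gives each cycle the coefficient
$\log2$, which is less than $\lambda_d$ for $d\ge4$. The new step is to compare
$X$ first with the number $Y$ of {\em almost closed} cycles, through the
inequality
\[
 \EE\bigl(2^X\bigr)\ge\EE\Bigl(\bigl(1+\tfrac1{d-1}\bigr)^Y\Bigr).
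\]
This holds term by term once both sides are expanded by the binomial theorem.
The definition of $Y$ was suggested by the induction in~\cite{SVY26}: an almost
closed cycle is one that would have shrunk to a loop by the time its last vertex
is removed.

The concluding remarks of~\cite{SVY26} ask what should replace $\ell(G)$ when
$G$ is not regular. The same proof supplies one answer.

\begin{theorem}\label{thm:irregular}
Let $G$ be a pseudograph with positive even degrees. For a cycle $C$, let
$\Delta(C)=\max_{v\in V(C)}d(v)$ and $\mu(C)=\prod_{v\in V(C)}(d(v)-1)^{-1}$.
Then
\[
 \varepsilon(G)\ge\exp\Bigl(\sum_C\lambda_{\Delta(C)}\,\mu(C)\Bigr)\cdot
   \prod_{v\in V(G)}2^{-d(v)/2}\binom{d(v)}{d(v)/2}.
\]
\end{theorem}

\subsection{Upper bounds.}
Schrijver~\cite{Sch83} conjectured that
$\varepsilon(G)\le\prod_v\varepsilon(K_{d(v)+1})^{1/(d(v)+1)}$ for simple graphs
with even degrees. There are $24$ regular tournaments on five labelled vertices,
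so for $4$-regular graphs this reads $\varepsilon(G)\le24^{n/5}$. As observed
in~\cite{SVY26}, that case can be deduced from bounds and computations of
Bartzos and Samaris~\cite{BS26}. It is also contained in the next
result~\cite[Theorem~1.5]{SVY26}.

\begin{theorem}[Srimani, Verstra\"ete and Yang]\label{thm:upper}
Suppose that $k$ of the $n$ vertices of a multigraph $G$ have degree two and the
others have degree four. Let $m_i$ count the pairs of vertices joined by exactly
$i$ edges. Then
\begin{equation}\label{eq:upper}
 \varepsilon(G)\le
 24^{\frac{n-m_2-2m_3-2m_4}{5}-\frac k{10}}\cdot
 10^{\frac{m_2}{3}-\frac k6}\cdot2^{\frac k2}\cdot6^{m_3+m_4}.
\end{equation}
\end{theorem}

The original proof has six base graphs and more than a dozen local reductions.
We strengthen the inductive hypothesis by charging less for a triple edge. Then
a single operation suffices, namely the vertex splitting with which the original
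proof ends, and the verification is a table with seven rows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

\subsection{Random pairings.}
A {\em pairing} $P$ of $G$ divides the half-edges at each vertex into pairs.
Leaving each vertex by the partner of the half-edge on which we arrived
decomposes the edges into closed trails. Let $X=X(P)$ be the number of these
trails, and choose $P$ uniformly at random. Then
\begin{equation}\label{eq:identity}
 \varepsilon(G)=\EE\bigl(2^X\bigr)\cdot S_d(n).
\end{equation}
This identity is due to Lieb and Wu~\cite{LW72} and Las Vergnas~\cite{LV83}; see
also~\cite[Theorem~5.1]{IMZ}. We recall its proof. Call a pairing and an
orientation compatible if every pair has one incoming and one outgoing member.
A pairing is compatible with $2^X$ orientations, all Eulerian, and an Eulerian
orientation is compatible with $((d/2)!)^n$ pairings. Hence
$\sum_P2^{X}=((d/2)!)^n\,\varepsilon(G)$. There are $((d-1)!!)^n$ pairings, and
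$(d-1)!!/(d/2)!=2^{-d/2}\binom d{d/2}$, which gives \eqref{eq:identity}.

\subsection{Almost closed cycles.}\label{subsec:almost}
Put $q=d-1$. Order the vertices, and call the largest vertex of a cycle its
{\em top}. The two half-edges of a cycle at one of its vertices form a
{\em corner}. A cycle is {\em closed} if all its corners are pairs of $P$, and
{\em almost closed} if all its corners, except possibly the one at the top, are
pairs of $P$. Let $Y$ be the number of almost closed cycles. The pairings at
different vertices are independent, and a given corner is a pair with
probability $1/q$, so
\begin{equation}\label{eq:mean}
 \EE(Y)=\sum_Cq^{1-|C|}=\sum_{i=1}^n\frac{\ell_i(G)}{q^{i-1}}.
\end{equation}

{\em Distinct almost closed cycles are edge-disjoint.} Indeed, suppose two
almost closed cycles $C$ and $D$ share an edge, and the top of $C$ is no larger
than that of $D$. Walk along $C$ from the shared edge, in both directions, until
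the top of $C$ is reached. Each vertex passed on the way is below both tops, so
there both cycles continue as $P$ dictates. Thus $D$ contains every edge of $C$,
and $D=C$.

It follows that for every set $F$ of cycles,
\begin{equation}\label{eq:key}
 \PP(\text{all cycles in $F$ are closed})\ge
 q^{-|F|}\,\PP(\text{all cycles in $F$ are almost closed}).
\end{equation}
For if the right side is positive, then the cycles in $F$ are edge-disjoint, so
their corners are disjoint. Condition on the corners below the tops being pairs
of $P$, and impose the $|F|$ top corners one at a time. Each has conditional
probability $1/(q-2j)\ge1/q$, where $j$ is the number of pairs already imposed
at its vertex.

Now sum \eqref{eq:key} over all $F$, including the empty set. Every closed cycle
is one of the $X$ trails, so the left sides add up to at most $\EE(2^X)$. By the
binomial theorem, the right sides add up to $\EE((1+1/q)^Y)$. Therefore, by
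Jensen's inequality,
\[
 \EE\bigl(2^X\bigr)\ge\EE\bigl((1+1/q)^Y\bigr)\ge(1+1/q)^{\EE(Y)}.
\]
With \eqref{eq:identity} and \eqref{eq:mean}, this proves
Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:irregular}.}
The count that gave \eqref{eq:identity} works for any even degrees, with
$S_d(n)$ replaced by the product in Theorem~\ref{thm:irregular}. Order the
vertices by nondecreasing degree, so that the top of $C$ has degree $\Delta(C)$,
and put $p_C=1/(\Delta(C)-1)$. Then $C$ is almost closed with probability
$\mu(C)/p_C$, and the proof of \eqref{eq:key} applies with $\prod_{C\in F}p_C$
in place of $q^{-|F|}$. Summing over $F$ and applying Jensen's inequality, we
obtain
\[
 \EE\bigl(2^X\bigr)\ge\EE\Bigl(\prod_{C\text{ almost closed}}(1+p_C)\Bigr)
 \ge\exp\Bigl(\sum_C\frac{\mu(C)}{p_C}\log(1+p_C)\Bigr).
\]
Since $\log(1+p_C)/p_C=\lambda_{\Delta(C)}$, the theorem follows.\qed

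\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The right side of \eqref{eq:upper} equals $a^{n-k}s^kb^{m_2}c^{m_3+m_4}$, where
\[
 a=24^{1/5}\approx1.8882,\quad b=\frac{10^{1/3}}a\approx1.1410,\quad
 c=\frac6{a^2}\approx1.6829,\quad s=\sqrt{2/b}\approx1.3239.
\]
For a pseudograph $G$ with degrees in $\{0,2,4\}$, let $W(G)$ be the product of
the following factors:
\begin{itemize}
\item $2$ for each loop;
\item $1$, $s$ or $a$ for each vertex that meets $0$, $2$ or $4$ non-loop edges;
\item $1$, $b$, $b^2$ or $c$ for each pair of vertices joined by exactly $1$,
$2$, $3$ or $4$ edges.
\end{itemize}
Since $b^2<c$, it is enough to prove
\begin{equation}\label{eq:strong}
 \varepsilon(G)\le W(G).
\end{equation}
We use induction on the number of vertices. Both sides equal $1$ for the empty
graph. Deleting a loop, an isolated vertex or a component $K_5$ divides both
sides by $2$, $1$ or $24$ respectively, so assume that $G$ is nonempty and has
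none of these.

\textbf{Splitting a vertex.}
Let $v$ be a vertex of degree two if there is one, and otherwise an end of an
edge of largest multiplicity. Write $d(v)=2r$. For each way $P$ of pairing the
half-edges at $v$, form $G_P$ by deleting $v$ and replacing every two paired
edges $xv,vy$ by an edge $xy$, which is a loop if $x=y$. The Eulerian
orientations of $G_P$ correspond to those of $G$ that are compatible with $P$ at
$v$, and each Eulerian orientation of $G$ is compatible with $r!$ choices of
$P$. By induction,
\[
 \varepsilon(G)=\frac1{r!}\sum_P\varepsilon(G_P)\le\frac1{r!}\sum_PW(G_P).
\]
Let $L$ be the product of the factors of $W(G)$ that belong to $v$ and to the
pairs containing $v$, and write $W(G_P)=g_P\,W(G)/L$. It remains to show that
$\sum_Pg_P/r!\le L$.

We compute $g_P$ by inserting the new edges one at a time. An edge between two
vertices already joined by $0$, $1$, $2$ or $3$ edges contributes $1$, $b$, $b$
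or $c/b^2$, the last being the largest. A loop contributes
$t=2s/a\approx1.4024$ if it lowers the number of non-loop edges at its vertex
from four to two, and $2/s>t$ if it lowers that number from two to zero.

\textbf{The seven cases.}
The first column below lists the neighbors of $v$ with multiplicity. Different
letters denote different vertices.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllll}
\toprule
Case & Neighbors & Upper bound on $\sum_Pg_P/r!$ & $L$ & Comparison\\
\midrule
1 & $x,y$     & $c/b^2$                      & $s$    & $1.293<1.323$\\
2 & $x,x$     & $2/s$                        & $sb$   & equal\\
3 & $x,x,x,x$ & $\frac32\,t\,(2/s)$          & $ac$   & equal\\
4 & $x,x,x,y$ & $\frac32\,tb$                & $ab^2$ & $2.401<2.458$\\
5 & $x,x,y,y$ & $\frac12(t^2+2c/b)$          & $ab^2$ & equal\\
6 & $x,x,y,z$ & $\frac12(tb+2b^2)$           & $ab$   & $2.103<2.154$\\
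7 & $x,y,z,u$ & $\frac12(b+2b^2)$            & $a$    & $1.873<1.888$\\
\bottomrule
\end{tabular}
\end{center}

In cases~1 and~2 there is one pairing, and it adds one edge or one loop. In the
other cases $G$ is $4$-regular and there are three pairings. In case~3 each adds
two loops at $x$. In case~4 each adds a loop at $x$ and an edge $xy$, and $x,y$
were joined by at most one edge. In case~5 one pairing adds loops at $x$ and
$y$, and the others add two copies of $xy$, which together contribute $b$, $b^2$
or $c/b$, and hence at most $c/b$. In case~6 the choice of $v$ excludes triple
edges, so each new non-loop edge contributes at most $b$. One pairing adds $yz$
and a loop at $x$, and the others add $xy$ and $xz$. In case~7 the graph is
simple and has no component $K_5$, so two neighbors of $v$ are nonadjacent. The
pairing that joins them has $g_P\le b$, and the others have $g_P\le b^2$.

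In the last column, the bound is rounded up and $L$ is rounded down. The three
equalities are $s^2b=2$, $a^2c=6$ and
$\frac12(t^2+2c/b)=(4+6)/(a^2b)=ab^2$. This proves \eqref{eq:strong}, and with
it Theorem~\ref{thm:upper}.\qed

\section{Concluding remarks}

$\bullet$ The base $2$ plays no special role in Section~\ref{subsec:almost}.
Multiplying \eqref{eq:key} by $(z-1)^{|F|}$ before summing shows that, for every
real $z\ge1$,
\[
 \EE\bigl(z^X\bigr)\ge\Bigl(1+\frac{z-1}{d-1}\Bigr)^{(d-1)\ell(G)}.
\]
Estimates for $\EE(z^X)$ in the opposite direction are used by Hasheminezhad,
Isaev, McKay and Zhang~\cite{HIMZ}.

$\bullet$ Case~7 is strict, so we also recover from~\cite{SVY26} that a simple
$4$-regular graph has $24^{n/5}$ Eulerian orientations only when it is a
disjoint union of copies of $K_5$.

$\bullet$ Schrijver's conjecture for maximum degree four is asserted in the
concluding remarks of~\cite{SVY26}. It allows a factor $2^{1/3}$ for each vertex
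of degree two, whereas \eqref{eq:upper} gives $s>2^{1/3}$, so one more step is
needed. The stronger bound \eqref{eq:strong} provides it. Let $G$ be simple and
connected, with degrees two and four. If $G$ is a cycle, then
$\varepsilon(G)=2\le2^{k/3}$. Otherwise, suppressing the $k$ vertices of degree
two gives a $4$-regular pseudograph $H$ with $\varepsilon(H)=\varepsilon(G)$.
Each loop of $H$ absorbs at least two suppressed vertices, and contributes at
most $2/s<2^{2/3}$ to $W(H)/a^{n-k}$. Each pair joined by $j$ edges absorbs at
least $j-1$ of them, and contributes at most $2^{(j-1)/3}$, since $b<2^{1/3}$
and $c<2$. Hence $\varepsilon(G)\le24^{(n-k)/5}\,2^{k/3}$, as conjectured.

\section*{AI Declaration}
This paper, including its proofs, was written by an AI system.

\end{document}
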